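\documentclass[reqno,twoside,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dn}{\partial_{\boldsymbol{\nu}}}
\newcommand{\Pk}{{\rm (P)}$_\kappa$}
\newcommand{\Pz}{{\rm (P)}$_0$}

\title[Vanishing surface diffusion: a short proof]
{Vanishing surface diffusion for the Cahn--Hilliard equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Cahn--Hilliard system with a dynamic boundary condition of Allen--Cahn type is considered. The nonlinearities contain two maximal monotone graphs, and the one on the boundary dominates the one in the bulk. Colli and Fukao proved that, as the surface diffusion vanishes, the solutions converge to a solution of a limit problem whose boundary condition is posed in a dual space. We give a short proof of this theorem. One positivity lemma, applied twice, bounds both nonlinear terms in $L^2$ uniformly in the diffusion coefficient, and the limit then follows by compactness. The argument also shows that the limiting boundary condition holds almost everywhere, without requiring the two graphs to have the same growth.
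\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cahn--Hilliard system with a dynamic boundary condition, and its behavior when the diffusion along the boundary is switched off.

Let $T>0$ and let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with smooth boundary $\Gamma$. Put $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\Gamma$. The order parameter $u$ and the chemical potential $\mu$ are governed by
\begin{align}
&\partial_t u-\Delta\mu=0 &&\text{in }Q,\label{s1}\\
&\mu=\tau\partial_t u-\Delta u+\xi+\pi(u)-g,\quad \xi\in\beta(u) &&\text{in }Q,\label{s2}\\
&\dn\mu=0,\quad u_{|_\Gamma}=u_\Gamma &&\text{on }\Sigma,\label{s3}\\
&\partial_t u_\Gamma+\dn u-\kappa\Delta_\Gamma u_\Gamma+\xi_\Gamma+\pi_\Gamma(u_\Gamma)=g_\Gamma,
\quad \xi_\Gamma\in\beta_\Gamma(u_\Gamma) &&\text{on }\Sigma,\label{s4}\\
&u(0)=u_0\ \text{ in }\Omega,\quad u_\Gamma(0)=u_{0\Gamma}\ \text{ on }\Gamma.\label{s5}
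\end{align}
Here $\dn$ is the outward normal derivative and $\Delta_\Gamma$ is the Laplace--Beltrami operator. The viscosity $\tau\ge0$ is fixed, and $\kappa$ tends to $0$. The graphs $\beta,\beta_\Gamma$ are maximal monotone and $\pi,\pi_\Gamma$ are Lipschitz continuous. The choices $\beta(r)=r^3$, $\beta(r)=\ln\frac{1+r}{1-r}$ and $\beta=\partial I_{[-1,1]}$ correspond to the regular, logarithmic and double obstacle potentials.

For $\kappa>0$ the system was solved in \cite{CGS14,CF15}, under the condition, introduced in \cite{CC13}, that $\beta_\Gamma$ dominates $\beta$. The limit $\kappa\searrow0$ is the main result of Colli and Fukao \cite[Theorem~2.1]{CF20}; a related theorem is due to Scarpa \cite{Sca19}. The proof in \cite{CF20} works on a Yosida regularization of the system. It combines $H^{3/2}$ elliptic estimates, bounds weighted by powers of $\kappa$, and interpolation to control the boundary nonlinearity in $H^{-1/2}(\Gamma)$. The limit is then identified by a $\limsup$ argument, as an element of a subdifferential with values in $H^{-1/2}(\Gamma)$. A pointwise boundary condition is obtained only for graphs of the same growth \cite[Theorem~5.1]{CF20}. The same distinction appears in the later works \cite{CFS22,CFS22b,CF25} on boundary conditions of Cahn--Hilliard type.

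Our proof needs none of these steps, because $\xi_\Gamma$ is in fact bounded in $L^2(\Sigma)$. The reason is as follows. When \eqref{s4} is multiplied by $\xi_\Gamma$, the only troublesome term is $\int_\Gamma\dn u\,\xi_\Gamma$. Write $u=p+w$, where $p$ vanishes on $\Gamma$ and $w$ is harmonic. The $L^2(\Gamma)$ norm of $\dn p$ is controlled by the $L^2(\Omega)$ norm of $\Delta u$, and $w$ contributes with the right sign: for smooth $\beta_\Gamma$,
\[
\int_\Gamma\dn w\,\beta_\Gamma(w)\,d\Gamma=\int_\Omega\beta_\Gamma'(w)|\nabla w|^2dx\ge0 .
\]
Lemma~\ref{pos} extends this sign condition to arbitrary graphs, and it also yields the bound for $\xi$. All estimates are made directly on the solutions of \eqref{s1}--\eqref{s5}.

The tools are classical. Lemma~\ref{pos} is a version for bilinear forms of a lemma of Brezis and Strauss \cite[Lemma~2]{BS73}; see also \cite[Th\'eor\`eme~4.4]{Bre73}. The sign condition above is a well-known property of the Dirichlet-to-Neumann operator (see, e.g., \cite{CH16}), and $L^2$ estimates for stationary problems with a monotone graph on the boundary go back to \cite{Bre72}. Testing with the bulk nonlinearity under a domination condition comes from \cite{CC13}. The estimate of the mean of $\mu$ is a variant of the one in \cite[Section~5]{GMS09}, and difference quotients are used in the energy estimate as in \cite{AL83}. The proof of continuous dependence is the usual one, as in \cite{CF20}. To our knowledge, what is new is the uniform $L^2$ bound for $\xi_\Gamma$ under domination alone, and the shortcut it provides.

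Section~2 contains the statements. It includes a necessary correction to \cite{CF20}, concerning the mean of $\mu$ when $\beta$ is multivalued at the mean of $u_0$. The estimates are derived in Section~3 and the theorems are proved in Section~4. Section~5, which is not needed for the main result, adds regularity and a rate of convergence. The contents are:
\begin{itemize}
\item[1.] Introduction
\item[2.] Notation and main results
 \begin{itemize}
 \item[2.1.] Solutions for $\kappa\in[0,1]$
 \item[2.2.] Convergence-existence theorem
 \item[2.3.] Continuous dependence on data
 \end{itemize}
\item[3.] Uniform estimates
 \begin{itemize}
 \item[3.1.] The stationary problem
 \item[3.2.] The evolution problem
 \end{itemize}
\item[4.] Proof of main theorems
 \begin{itemize}
 \item[4.1.] Proof of Theorem~\ref{main}
 \item[4.2.] Proof of Theorem~\ref{dep}
 \end{itemize}
\item[5.] Improvement of the convergence-existence theorem
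\end{itemize}

\section{Notation and main results}

We set
\[
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad H_\Gamma:=L^2(\Gamma),\quad V_\Gamma:=H^1(\Gamma),\quad W_\Gamma:=H^{1/2}(\Gamma),
\]
with the usual embeddings $H\subset V^*$ and $H_\Gamma\subset W_\Gamma^*$. Duality pairings are written $\langle\cdot,\cdot\rangle$, and $m(z):=|\Omega|^{-1}\int_\Omega z\,dx$. The trace of $z\in V$ is denoted by $z_\Gamma$; the functions $\xi_\Gamma$ and $g_\Gamma$, however, are not traces. The Hilbert space
\[
\cV:=\{z\in V: z_\Gamma\in V_\Gamma\}
\]
contains $C^\infty(\overline\Omega)$, so it is dense in $V$. On $\cV$ we consider the form
\[
a_\kappa(v,z):=\int_\Omega\nabla v\cdot\nabla z\,dx+\kappa\int_\Gamma\nabla_\Gamma v_\Gamma\cdot\nabla_\Gamma z_\Gamma\,d\Gamma .
\]
The form $a_0$ is defined on all of $V$. If $v\in V$ and $\Delta v\in H$, then $\dn v\in W_\Gamma^*$ is given by
\begin{equation}\label{green}
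\langle\dn v,z_\Gamma\rangle=a_0(v,z)+(\Delta v,z)_H\quad\text{for all }z\in V .
\end{equation}
It depends linearly and continuously on the pair $(v,\Delta v)\in V\times H$.

Our assumptions are those of \cite{CF20}.
\begin{itemize}
\item[(A1)] $\beta=\partial\widehat\beta$ and $\beta_\Gamma=\partial\widehat\beta_\Gamma$, where $\widehat\beta,\widehat\beta_\Gamma:\R\to[0,+\infty]$ are convex, lower semicontinuous, and vanish at $0$.
\item[(A2)] $D(\beta_\Gamma)\subseteq D(\beta)$, and for some $\varrho\ge1$ and $c_0>0$ we have $|\beta^\circ|\le\varrho|\beta_\Gamma^\circ|+c_0$ on $D(\beta_\Gamma)$. Here $\beta^\circ(r)$ and $\beta_\Gamma^\circ(r)$ are the elements of least modulus in $\beta(r)$ and $\beta_\Gamma(r)$.
\item[(A3)] $\pi,\pi_\Gamma:\R\to\R$ are Lipschitz continuous, with constants $L,L_\Gamma$.
\item[(A4)] $u_0\in\cV$ has trace $u_{0\Gamma}$, $\widehat\beta(u_0)\in L^1(\Omega)$, $\widehat\beta_\Gamma(u_{0\Gamma})\in L^1(\Gamma)$, and $m_0:=m(u_0)$ is an interior point of $D(\beta_\Gamma)$.
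\item[(A5)] $g\in L^2(0,T;H)$ and $g_\Gamma\in L^2(0,T;H_\Gamma)$. If $\tau=0$, then also $g\in L^2(0,T;V)$ or $g\in H^1(0,T;H)$.
\end{itemize}

\subsection{Solutions for $\kappa\in[0,1]$}
A \emph{solution of} \Pk\ is a quintuplet $(u,\mu,\xi,u_\Gamma,\xi_\Gamma)$, with $u_\Gamma$ the trace of $u$, that has the regularity
\begin{gather*}
u\in H^1(0,T;V^*)\cap L^\infty(0,T;V),\qquad \tau u\in H^1(0,T;H),\\
u_\Gamma\in H^1(0,T;H_\Gamma),\qquad \kappa u_\Gamma\in L^\infty(0,T;V_\Gamma),\\
\mu\in L^2(0,T;V),\qquad \xi\in L^2(0,T;H),\qquad \xi_\Gamma\in L^2(0,T;H_\Gamma),
\end{gather*}
satisfies \eqref{s5}, and fulfills, for a.a.\ $t\in(0,T)$,
\begin{align}
&\langle\partial_t u,z\rangle+a_0(\mu,z)=0\quad\text{for all }z\in V,\label{v1}\\
&a_\kappa(u,z)=(f-\xi,z)_H+(h-\xi_\Gamma,z_\Gamma)_{H_\Gamma}\quad\text{for all }z\in\cV,\label{v2}\\
&\xi\in\beta(u)\ \text{ a.e.\ in }\Omega,\qquad \xi_\Gamma\in\beta_\Gamma(u_\Gamma)\ \text{ a.e.\ on }\Gamma,\label{v3}
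\end{align}
where
\begin{equation}\label{fh}
f:=\mu+g-\tau\partial_t u-\pi(u),\qquad h:=g_\Gamma-\partial_t u_\Gamma-\pi_\Gamma(u_\Gamma).
\end{equation}
Taking $z=1$ in \eqref{v1} gives $m(u(t))=m_0$ for all $t$. Taking $z\in C_c^\infty(\Omega)$ in \eqref{v2} gives
\begin{equation}\label{lap}
\Delta u=\xi-f\in L^2(0,T;H),
\end{equation}
so that \eqref{s2} holds a.e.\ in $Q$.

If $\kappa=0$, then \eqref{v2} extends by density to all $z\in V$, and \eqref{green} yields $\dn u=h-\xi_\Gamma\in L^2(0,T;H_\Gamma)$. Thus every solution of \Pz\ satisfies
\begin{equation}\label{strong}
\partial_t u_\Gamma+\dn u+\xi_\Gamma+\pi_\Gamma(u_\Gamma)=g_\Gamma,\quad
\xi_\Gamma\in\beta_\Gamma(u_\Gamma)\quad\text{a.e.\ on }\Sigma.
\end{equation}
The limit problem of \cite{CF20} asks for less. There $\xi_\Gamma\in L^2(0,T;W_\Gamma^*)$, the equation in \eqref{strong} is read in $W_\Gamma^*$, and the inclusion is replaced by
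\begin{equation}\label{weak}
\langle\xi_\Gamma,\zeta-u_\Gamma\rangle+\int_\Gamma\widehat\beta_\Gamma(u_\Gamma)\,d\Gamma
\le\int_\Gamma\widehat\beta_\Gamma(\zeta)\,d\Gamma\quad\text{for all }\zeta\in W_\Gamma,
\end{equation}
a.e.\ in $(0,T)$. This follows from \eqref{strong} by integrating the subgradient inequality over $\Gamma$.

The family whose limit is studied is provided by the following known result.

\begin{proposition}[\cite{CGS14,CF15}]\label{exist}
Under {\rm (A1)--(A5)}, problem \Pk\ has a solution for every $\kappa\in(0,1]$.
\end{proposition}

These are the solutions considered in \cite{CF20}. They satisfy \eqref{s2} and \eqref{s4} almost everywhere, with $u\in L^2(0,T;H^2(\Omega))$ and $u_\Gamma\in L^2(0,T;H^2(\Gamma))$, and \eqref{v2} follows by Green's formula. We shall use neither this extra regularity nor any estimate from their construction.

\subsection{Convergence-existence theorem}

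\begin{theorem}\label{main}
Let $\tau\ge0$ and assume {\rm (A1)--(A5)}. For each $\kappa\in(0,1]$ let $(u_\kappa,\mu_\kappa,\xi_\kappa,u_{\Gamma,\kappa},\xi_{\Gamma,\kappa})$ be any solution of \Pk.

{\rm (i)} Every sequence $\kappa\searrow0$ has a subsequence along which
\begin{align}
u_\kappa\to u\quad&\text{weakly star in }H^1(0,T;V^*)\cap L^\infty(0,T;V)\nonumber\\
&\text{and strongly in }C([0,T];H),\label{c1}\\
\tau u_\kappa\to\tau u\quad&\text{weakly in }H^1(0,T;H),\label{c2}\\
u_{\Gamma,\kappa}\to u_\Gamma\quad&\text{weakly star in }H^1(0,T;H_\Gamma)\cap L^\infty(0,T;W_\Gamma)\nonumber\\
&\text{and strongly in }C([0,T];H_\Gamma),\label{c3}\\
\xi_{\Gamma,\kappa}\to\xi_\Gamma\quad&\text{weakly in }L^2(0,T;H_\Gamma),\label{c4}\\
\Delta u_\kappa\to\Delta u\quad&\text{weakly in }L^2(0,T;H),\label{c5}\\
\dn u_\kappa\to\dn u\quad&\text{weakly in }L^2(0,T;W_\Gamma^*),\label{c6}\\
(\mu_\kappa,\xi_\kappa)\to(\mu,\xi)\quad&\text{weakly in }L^2(0,T;V)\times L^2(0,T;H),\label{c7}
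\end{align}
where $(u,\mu,\xi,u_\Gamma,\xi_\Gamma)$ is a solution of \Pz. In particular, \eqref{strong} and \eqref{weak} hold.

{\rm (ii)} The convergences \eqref{c1}--\eqref{c6} hold for the whole family. So does \eqref{c7}, after subtracting $m(\mu_\kappa)$ from both components on the left and $m(\mu)$ from both components on the right.

{\rm (iii)} If \Pz\ has only one solution, then \eqref{c7} itself holds for the whole family. This is the case whenever $\beta(m_0)$ is a singleton.
\end{theorem}

The set $\beta(m_0)$ is a singleton for every single-valued $\beta$ and, by (A2) and (A4), also for the double obstacle potential.

\begin{remark}
In \cite{CF20} the whole quintuplet is asserted to be unique, and \eqref{c7} is stated for the whole family with no proviso. The proviso in (iii) cannot be dropped. Suppose that $\beta(m_0)$ is not a singleton, for instance $\beta=\beta_\Gamma=\partial|\cdot|$ and $m_0=0$. Choose
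\[
u_0\equiv m_0,\qquad g\equiv\pi(m_0),\qquad g_\Gamma\equiv\pi_\Gamma(m_0)+\beta_\Gamma^\circ(m_0).
\]
Then $(m_0,c,c,m_0,\beta_\Gamma^\circ(m_0))$ solves \Pk\ for every $\kappa\in[0,1]$ and every constant $c\in\beta(m_0)$. Letting $c$ oscillate with $\kappa$ gives a family for which $\mu_\kappa$ has no limit. The possible nonuniqueness of $\mu$ and $\xi$ is also recognized in \cite{CFS22}, for a related system. With this correction, Theorem~\ref{main} contains \cite[Theorem~2.1]{CF20}.
\end{remark}

\subsection{Continuous dependence on data}

\begin{theorem}\label{dep}
Assume {\rm (A1)--(A3)}. Consider two solutions of \Pz\ for two sets of data satisfying {\rm (A4)--(A5)} with the same $m_0$, and let a bar denote the difference of corresponding quantities. Then
\begin{multline}\label{cd}
|\bar u|^2_{C([0,T];V^*)}+\tau|\bar u|^2_{C([0,T];H)}+|\bar u|^2_{L^2(0,T;V)}+|\bar u_\Gamma|^2_{C([0,T];H_\Gamma)}\\
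\le C\bigl(|\bar u_0|_{V^*}^2+\tau|\bar u_0|_H^2+|\bar u_{0\Gamma}|^2_{H_\Gamma}
+|\bar g|^2_{L^2(0,T;H)}+|\bar g_\Gamma|^2_{L^2(0,T;H_\Gamma)}\bigr),
\end{multline}
with $C$ depending only on $\Omega$, $T$, $L$, $L_\Gamma$. If the data coincide, then $\bar u=0$, $\bar\xi_\Gamma=0$, and $\bar\mu=\bar\xi=c$ for a function $c$ of time alone. If, in addition, $\beta(m_0)$ is a singleton, then $c=0$.
\end{theorem}

\section{Uniform estimates}

Throughout this section $\kappa\in(0,1]$. The letter $C$ denotes constants that may depend on $\Omega$, $T$, $\tau$ and the data in (A1)--(A5), but not on $\kappa$ or on the solution considered.

\subsection{The stationary problem}
Let $X$ be either $\Gamma$ with the measure $d\Gamma$, or $\overline\Omega=\Omega\cup\Gamma$ with the measure $dx+d\Gamma$. In the second case $L^2(X)=H\times H_\Gamma$. We write $(\cdot,\cdot)_X$ and $|\cdot|_X$ for the inner product and norm of $L^2(X)$. Each $z\in\cV$ defines an element of $L^2(X)$, its values on $\Gamma$ being given by the trace. These elements are dense in $L^2(X)$, since $\cV$ contains $C_c^\infty(\Omega)$ and an extension of every smooth function on $\Gamma$.

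\begin{lemma}\label{pos}
Let $\gamma$ be a maximal monotone graph in $\R\times\R$. Let $w\in\cV$ and $F,\eta\in L^2(X)$ satisfy
\[
a_\kappa(w,z)=(F,z)_X\quad\text{for all }z\in\cV,\qquad \eta\in\gamma(w)\quad\text{a.e.\ in }X.
\]
Then $(F,\eta)_X\ge0$.
\end{lemma}

\begin{proof}
For $\lambda>0$ the form $(\cdot,\cdot)_X+\lambda a_\kappa$ is coercive on $\cV$, because $|z|_V\le C(|\nabla z|_H+|z_\Gamma|_{H_\Gamma})$. By the Lax--Milgram lemma there is $w_\lambda\in\cV$ such that
\begin{equation}\label{res}
a_\kappa(w_\lambda,z)=(F_\lambda,z)_X\quad\text{for all }z\in\cV,\qquad\text{where }F_\lambda:=\frac{w-w_\lambda}{\lambda}.
\end{equation}
Hence $a_\kappa(w-w_\lambda,z)=(F-F_\lambda,z)_X$, and the choice $z=w-w_\lambda$ gives
\[
0\le a_\kappa(w-w_\lambda,w-w_\lambda)=\lambda(F-F_\lambda,F_\lambda)_X\le\frac\lambda4|F|_X^2 .
\]
It follows that $|F_\lambda|_X\le|F|_X$, and that $(F-F_\lambda,z)_X\to0$ for all $z\in\cV$ as $\lambda\searrow0$. By density, $F_\lambda\to F$ weakly in $L^2(X)$. So it suffices to show that $(F_\lambda,\eta)_X\ge0$.

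For $\varepsilon>0$ let $J_\varepsilon:=(I+\varepsilon\gamma)^{-1}$ and $\gamma_\varepsilon:=(I-J_\varepsilon)/\varepsilon$. The function $\gamma_\varepsilon$ is Lipschitz continuous and nondecreasing. By the chain rule, $\theta:=\gamma_\varepsilon(w_\lambda)$ belongs to $\cV$ and $a_\kappa(w_\lambda,\theta)\ge0$. Moreover, $\theta\in\gamma(J_\varepsilon w_\lambda)$ and $w_\lambda=J_\varepsilon w_\lambda+\varepsilon\theta$, so the monotonicity of $\gamma$ gives, a.e.\ in $X$,
\[
(w-w_\lambda)(\eta-\theta)=(w-J_\varepsilon w_\lambda)(\eta-\theta)-\varepsilon\theta(\eta-\theta)\ge-\frac\varepsilon4\eta^2 .
\]
Using \eqref{res} with $z=\theta$, we obtain
\[
\lambda(F_\lambda,\eta)_X=(w-w_\lambda,\eta-\theta)_X+\lambda a_\kappa(w_\lambda,\theta)\ge-\frac\varepsilon4|\eta|_X^2 .
\]
Let $\varepsilon\searrow0$ to conclude.
\end{proof}

\begin{lemma}\label{ell}
Let $u\in\cV$, $f,\xi\in H$ and $h,\xi_\Gamma\in H_\Gamma$ satisfy \eqref{v2} and \eqref{v3}. Then
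\[
|\xi|_H+|\xi_\Gamma|_{H_\Gamma}\le C\bigl(1+|f|_H+|h|_{H_\Gamma}\bigr).
\]
\end{lemma}

\begin{proof}
We first estimate $\xi$. By (A2), the function $b:=\beta^\circ(u_\Gamma)$ is defined a.e.\ on $\Gamma$ and $|b|\le\varrho|\xi_\Gamma|+c_0$, so $b\in H_\Gamma$. Both graphs contain the origin and $\beta^\circ(0)=0$, hence $\xi_\Gamma b\ge0$. Therefore
\[
(h-\xi_\Gamma)\,b\le\bigl(|h|-|\xi_\Gamma|\bigr)|b|\le|h|\bigl(\varrho|h|+c_0\bigr)\quad\text{a.e.\ on }\Gamma .
\]
Indeed, the middle term is positive only where $|\xi_\Gamma|<|h|$, and there $|b|\le\varrho|h|+c_0$. Now apply Lemma~\ref{pos} with $X=\overline\Omega$, $\gamma=\beta$, $w=u$, $F=(f-\xi,h-\xi_\Gamma)$ and $\eta=(\xi,b)$. It gives
\[
|\xi|_H^2\le(f,\xi)_H+\int_\Gamma|h|\bigl(\varrho|h|+c_0\bigr)d\Gamma ,
\]
which implies the bound for $\xi$.

Next, let $p\in H^1_0(\Omega)$ solve $-\Delta p=f-\xi$. The $H^2$ estimate for the Dirichlet problem and the trace theorem yield
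\[
|\dn p|_{H_\Gamma}\le C|p|_{H^2(\Omega)}\le C|f-\xi|_H .
\]
Since $p_\Gamma=0$, we have $p\in\cV$ and $a_\kappa(p,z)=(f-\xi,z)_H+(\dn p,z_\Gamma)_{H_\Gamma}$. Thus $w:=u-p$ has trace $u_\Gamma$ and satisfies
\[
a_\kappa(w,z)=(h-\dn p-\xi_\Gamma,z_\Gamma)_{H_\Gamma}\quad\text{for all }z\in\cV .
\]
Lemma~\ref{pos} with $X=\Gamma$, $\gamma=\beta_\Gamma$ and $\eta=\xi_\Gamma$ gives $(h-\dn p-\xi_\Gamma,\xi_\Gamma)_{H_\Gamma}\ge0$. Consequently,
\[
|\xi_\Gamma|_{H_\Gamma}\le|h|_{H_\Gamma}+C|f-\xi|_H ,
\]
and the bound for $\xi$ completes the proof.
\end{proof}

\subsection{The evolution problem}
Let $(u,\mu,\xi,u_\Gamma,\xi_\Gamma)$ solve \Pk, and let $f,h$ be as in \eqref{fh}. For $z\in\cV$ define
\[
\Phi_\kappa(z):=\frac12a_\kappa(z,z)+\int_\Omega\widehat\beta(z)\,dx+\int_\Gamma\widehat\beta_\Gamma(z_\Gamma)\,d\Gamma\in[0,+\infty],
\]
and put $E(t):=\Phi_\kappa(u(t))$. We test \eqref{v2} by $u-z$ and use \eqref{v3} and convexity. This gives, a.e.\ in $(0,T)$,
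\begin{equation}\label{vi}
E\le\Phi_\kappa(z)+(f,u-z)_H+(h,u_\Gamma-z_\Gamma)_{H_\Gamma}\quad\text{for all }z\in\cV .
\end{equation}
The choice $z=0$ shows that $E\in L^1(0,T)$. The next two lemmas come from two further choices of $z$.

\begin{lemma}\label{energy}
We have
\begin{multline*}
|u|_{H^1(0,T;V^*)}+|u|_{L^\infty(0,T;V)}+\sqrt\tau\,|\partial_t u|_{L^2(0,T;H)}+|\nabla\mu|_{L^2(0,T;H)}\\
+|u_\Gamma|_{H^1(0,T;H_\Gamma)}+|u_\Gamma|_{L^\infty(0,T;W_\Gamma)}
+\sqrt\kappa\,|\nabla_\Gamma u_\Gamma|_{L^\infty(0,T;H_\Gamma)}\le C .
\end{multline*}
\end{lemma}

\begin{proof}
Extend $u$ by $u_0$ for negative times and set $D_ku(s):=(u(s)-u(s-k))/k$. As $k\searrow0$, we have $D_ku\to\partial_tu$ in $L^2(0,T;V^*)$, and also in $L^2(0,T;H)$ if $\tau>0$. Likewise, $D_ku_\Gamma\to\partial_tu_\Gamma$ in $L^2(0,T;H_\Gamma)$. Take $z=u(s-k)$ in \eqref{vi} at time $s$, divide by $k$, and integrate over $(0,t)$ with $t>k$:
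\[
\frac1k\int_{t-k}^tE\,ds\le\Phi_\kappa(u_0)+\int_0^t\bigl\{(f,D_ku)_H+(h,D_ku_\Gamma)_{H_\Gamma}\bigr\}ds .
\]
Let $k\searrow0$ at a Lebesgue point $t$ of $E$. Note that $\mu,\pi(u)\in L^2(0,T;V)$, and that $\langle\partial_tu,\mu\rangle=-|\nabla\mu|_H^2$ by \eqref{v1}. With
\[
S:=|\nabla\mu|_H^2+\tau|\partial_tu|_H^2+|\partial_tu_\Gamma|_{H_\Gamma}^2 ,
\]
we obtain
\begin{multline}\label{en}
E(t)+\int_0^tS\,ds\le\Phi_\kappa(u_0)+G(t)-\int_0^t\langle\partial_tu,\pi(u)\rangle\,ds\\
+\int_0^t\bigl(g_\Gamma-\pi_\Gamma(u_\Gamma),\partial_tu_\Gamma\bigr)_{H_\Gamma}ds .
\end{multline}
Here $G(t):=\lim_{k\searrow0}\int_0^t(g,D_ku)_H\,ds$. This limit exists in each of the cases allowed by (A5):
\[
G(t)=\begin{cases}
\int_0^t(g,\partial_tu)_H\,ds&\text{if }\tau>0,\\[1mm]
\int_0^t\langle\partial_tu,g\rangle\,ds&\text{if }g\in L^2(0,T;V),\\[1mm]
(g(t),u(t))_H-(g(0),u_0)_H-\int_0^t(\partial_tg,u)_H\,ds&\text{if }g\in H^1(0,T;H).
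\end{cases}
\]
In the last case one moves the difference quotient onto $g$ and uses that $u\in C([0,T];H)$.

By (A4), $\Phi_\kappa(u_0)\le\Phi_1(u_0)<+\infty$. From \eqref{v1}, the identity $m(u)=m_0$, the Poincar\'e and trace inequalities, and (A3), we have
\begin{equation}\label{aux}
|\partial_tu|_{V^*}\le|\nabla\mu|_H,\qquad
|u|_V^2+|\pi(u)|_V^2+|\pi_\Gamma(u_\Gamma)|_{H_\Gamma}^2\le C(1+E).
\end{equation}
By Young's inequality, each of the last three terms in \eqref{en} is therefore at most
\[
\frac14\Bigl(E(t)+\int_0^tS\,ds\Bigr)+C\Bigl(1+\int_0^tE\,ds\Bigr).
\]
Gronwall's lemma bounds $E$ in $L^\infty(0,T)$ and $S$ in $L^1(0,T)$. The assertion follows from \eqref{aux} and the continuity of the trace from $V$ to $W_\Gamma$.
\end{proof}

\begin{lemma}\label{nonlin}
We have
\[
|\mu|_{L^2(0,T;V)}+|\xi|_{L^2(0,T;H)}+|\xi_\Gamma|_{L^2(0,T;H_\Gamma)}\le C .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{energy} and the Poincar\'e inequality, $f_0:=f-m(\mu)$ is bounded in $L^2(0,T;H)$ and $h$ is bounded in $L^2(0,T;H_\Gamma)$. Fix $\delta>0$ such that $m_0\pm\delta\in D(\beta_\Gamma)\subseteq D(\beta)$, and take the constants $z=m_0\pm\delta$ in \eqref{vi}. The value $\Phi_\kappa(z)$ is finite and independent of $\kappa$, and $m(u-z)=\mp\delta$. Since $E\ge0$, we get
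\begin{align*}
\pm\delta|\Omega|\,m(\mu)&\le\Phi_\kappa(z)+(f_0,u-z)_H+(h,u_\Gamma-z)_{H_\Gamma}\\
&\le C\bigl(1+|f_0|_H+|h|_{H_\Gamma}\bigr),
\end{align*}
where we used the bound for $u$ in $L^\infty(0,T;V)$. So $m(\mu)$ is bounded in $L^2(0,T)$. Hence $\mu$ is bounded in $L^2(0,T;V)$ and $f$ is bounded in $L^2(0,T;H)$. It remains to apply Lemma~\ref{ell} for a.a.\ $t$, square, and integrate.
\end{proof}

\section{Proof of main theorems}

\subsection{Proof of Theorem~\ref{main}}
Lemmas~\ref{energy} and~\ref{nonlin} provide a subsequence along which the weak and weak star convergences in \eqref{c1}--\eqref{c4} and \eqref{c7} hold. For the strong ones we use \cite[Section~8, Corollary~4]{Sim87}: if $B_0\subset B\subset B_1$ are Banach spaces and the first embedding is compact, then bounded subsets of $L^\infty(0,T;B_0)\cap H^1(0,T;B_1)$ are relatively compact in $C([0,T];B)$. We apply this to the triples $(V,H,V^*)$ and $(W_\Gamma,H_\Gamma,H_\Gamma)$.

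The initial conditions, the trace relation and the linear equation \eqref{v1} pass to the limit. By (A3), the functions $f_\kappa$ and $h_\kappa$ defined by \eqref{fh} converge to $f$ and $h$, weakly in $L^2(0,T;H)$ and $L^2(0,T;H_\Gamma)$. By Lemma~\ref{energy}, for each $z\in\cV$,
\[
\Bigl|\kappa\int_\Gamma\nabla_\Gamma u_{\Gamma,\kappa}\cdot\nabla_\Gamma z_\Gamma\,d\Gamma\Bigr|
\le C\sqrt\kappa\,|z_\Gamma|_{V_\Gamma}\quad\text{a.e.\ in }(0,T).
\]
Hence the limit satisfies \eqref{v2} with $\kappa=0$.

The graphs $\beta$ and $\beta_\Gamma$ induce maximal monotone operators in $L^2(Q)$ and $L^2(\Sigma)$. Such operators are closed under strong convergence of the arguments and weak convergence of the values \cite[Proposition~2.5]{Bre73}. This gives \eqref{v3}, so the limit solves \Pz. Finally, \eqref{c5} follows from \eqref{lap}, and \eqref{c6} follows from \eqref{green}, \eqref{c1} and \eqref{c5}. Part (i) is proved.

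By Theorem~\ref{dep}, whose proof below is independent of the present one, the functions $u$, $u_\Gamma$, $\xi_\Gamma$, $\mu-m(\mu)$ and $\xi-m(\mu)$ are the same for all solutions of \Pz. The corresponding limits thus do not depend on the subsequence, which proves (ii). The same argument and the last assertion of Theorem~\ref{dep} prove (iii). \hfill$\Box$

\subsection{Proof of Theorem~\ref{dep}}
For $v\in V^*$ with $\langle v,1\rangle=0$, let $\cN v\in V$ be the function of zero mean such that $a_0(\cN v,z)=\langle v,z\rangle$ for all $z\in V$. On such $v$, the norm $|v|_*:=|\nabla\cN v|_H$ is equivalent to that of $V^*$. Since $m(\bar u)=0$, we may set
\[
y:=|\bar u|_*^2+\tau|\bar u|_H^2+|\bar u_\Gamma|_{H_\Gamma}^2 .
\]
Test the difference of the equations \eqref{v1} by $\cN\bar u$ and the difference of the equations \eqref{v2} by $\bar u$, and add. The terms $(\bar\mu,\bar u)_H$ cancel, and the terms containing $\bar\xi$ and $\bar\xi_\Gamma$ have the right sign by monotonicity. We are left with
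\[
\frac12y'+|\nabla\bar u|_H^2\le(L+1)|\bar u|_H^2+(L_\Gamma+1)|\bar u_\Gamma|_{H_\Gamma}^2+|\bar g|_H^2+|\bar g_\Gamma|_{H_\Gamma}^2 .
\]
As $|\bar u|_H^2=a_0(\cN\bar u,\bar u)\le|\bar u|_*|\nabla\bar u|_H$, it follows that
\begin{equation}\label{gr}
y'+|\nabla\bar u|_H^2\le C\bigl(y+|\bar g|_H^2+|\bar g_\Gamma|_{H_\Gamma}^2\bigr).
\end{equation}
The lemma of Gronwall and the Poincar\'e inequality give \eqref{cd}.

If the data coincide, then $\bar u=0$. Consequently $\nabla\bar\mu=0$ by \eqref{v1}, $\bar\xi=\bar\mu=:c(t)$ by \eqref{lap}, and $\bar\xi_\Gamma=0$ by \eqref{strong}. Let $M$ be the set of points at which $\beta$ takes more than one value; it is at most countable. For a.a.\ $t$ with $c(t)\ne0$, the common first component satisfies $u(t)\in M$ a.e.\ in $\Omega$. The gradient of an $H^1$ function vanishes a.e.\ on each level set, so $\nabla u(t)=0$. Thus $u(t)\equiv m_0$, and $m_0\in M$. Hence $c=0$ if $\beta(m_0)$ is a singleton. \hfill$\Box$

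\begin{remark}
This proof uses the boundary inclusion only through $\langle\bar\xi_\Gamma,\bar u_\Gamma\rangle\ge0$, which also follows from \eqref{weak}. So Theorem~\ref{dep} holds as well for the weaker solutions of \cite{CF20}. Comparing with the solution given by Theorem~\ref{main}, we see that all of them satisfy \eqref{strong}.
\end{remark}

\section{Improvement of the convergence-existence theorem}

The regularity in the next statement was obtained in \cite[Theorem~5.1]{CF20} for graphs of the same growth. Error estimates of order $1/2$ were proved under that assumption in \cite{CFS22,CF25}, for other boundary conditions. Here (A2) suffices for both.

\begin{theorem}
In the setting of Theorem~\ref{main}, the limit satisfies
\[
u\in L^2(0,T;H^{3/2}(\Omega)),\qquad u_\Gamma\in C([0,T];W_\Gamma)\cap L^2(0,T;V_\Gamma).
\]
Moreover, for all $\kappa\in(0,1]$,
\begin{multline*}
|u_\kappa-u|_{C([0,T];V^*)}+\sqrt\tau\,|u_\kappa-u|_{C([0,T];H)}+|u_\kappa-u|_{L^2(0,T;V)}\\
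+|u_{\Gamma,\kappa}-u_\Gamma|_{C([0,T];H_\Gamma)}\le C\sqrt\kappa .
\end{multline*}
\end{theorem}

\begin{proof}
If $v\in V$, $\Delta v\in H$ and $\dn v\in H_\Gamma$, then the regularity theory for the Neumann problem \cite[Chapter~2, Section~7.3]{LM72} and the trace theorem give
\[
|v|_{H^{3/2}(\Omega)}+|v_\Gamma|_{V_\Gamma}\le C\bigl(|v|_H+|\Delta v|_H+|\dn v|_{H_\Gamma}\bigr).
\]
By \eqref{lap} and \eqref{strong}, this applies to $u(t)$ with a right-hand side in $L^2(0,T)$. The continuity of $u_\Gamma$ follows from the embedding of $H^1(0,T;H_\Gamma)\cap L^2(0,T;V_\Gamma)$ in $C([0,T];W_\Gamma)$.

In particular, $\bar u:=u_\kappa-u$ belongs to $\cV$ for a.a.\ $t$, and we can repeat the derivation of \eqref{gr} for this difference. The only new term on the left-hand side is
\[
\kappa\int_\Gamma\nabla_\Gamma u_{\Gamma,\kappa}\cdot\nabla_\Gamma(u_{\Gamma,\kappa}-u_\Gamma)\,d\Gamma
\ge-\frac\kappa4|\nabla_\Gamma u_\Gamma|_{H_\Gamma}^2 .
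\]
Hence $y'+|\nabla\bar u|_H^2\le Cy+\kappa|\nabla_\Gamma u_\Gamma|_{H_\Gamma}^2$ with $y(0)=0$, and Gronwall's lemma gives the estimate.
\end{proof}

\end{document}
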